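\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\NS}{\textsc{NonSqueezing}}
\newcommand{\PC}{\textsc{PureCircuit}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Computational Complexity of Symplectic Non-Squeezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gromov's non-squeezing theorem says that no symplectic map, and hence no Hamiltonian flow, takes the unit ball into a cylinder of smaller radius. Some point of the ball must therefore land outside the cylinder. The known proofs do not say how hard it is to find one.

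We show that, for maps with polynomially bounded derivatives, finding such a point is $\PPAD$-complete. Gromov's theorem is thus computationally equivalent to the theorems of Brouwer and Nash. Hardness holds i) for a cylinder of any constant radius, however small, when the map is a composition of nine flows of explicit Hamiltonians of degree at most three; and ii) already for two such flows, when the radius is inverse-polynomially close to one. In the oracle model, we prove that exhaustive search is optimal among deterministic algorithms, up to a constant in the exponent, for every radius above $1/\sqrt2$.

The hardness results come from a gadget that measures how a point spreads its mass over the coordinates and then moves a nearly empty direction to the output. The gadget fails only at points that encode a fixed point. For membership, we turn the variational proof of non-squeezing into a single Brouwer problem of polynomial size.
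\end{abstract}

\section{Introduction}

The non-squeezing theorem of Gromov~\cite{Gro85} is the founding result of symplectic topology. Let $\B$ be the closed unit ball of $\R^{2n}=\C^n$, let $\varphi$ be a symplectomorphism of $\C^n$, and let $\varphi_1$ be its first complex coordinate. The theorem states that
\[
\max_{x\in\B}|\varphi_1(x)|\ \ge\ 1 .
\]
A volume-preserving map can make this maximum as small as one likes once $n\ge2$. The theorem therefore exhibits a constraint on Hamiltonian dynamics that goes beyond Liouville's theorem.

The guarantee is purely existential. Its proofs use pseudoholomorphic curves~\cite{Gro85}, the calculus of variations~\cite{EH89,HZ94}, or generating functions~\cite{Vit92}. Random sampling is no substitute: Katok~\cite{Kat73} showed that the part of the ball that misses the cylinder can have arbitrarily small volume. Sackel, Song, Varolgunes, and Zhu~\cite{SSVZ} studied how small this part can be under a Lipschitz bound.

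In this paper, we ask how hard that part is to \emph{find}. Given $\varphi$ and $r<1$, the task is to compute $x\in\B$ with $|\varphi_1(x)|>r$. A solution always exists and is easy to check, so the question belongs to Papadimitriou's program of classifying existence theorems by their search problems~\cite{Pap94}. That program has placed the theorems of Brouwer and Nash~\cite{Pap94,DGP09,CDT09} and the hairy ball theorem~\cite{GH21} in the class $\PPAD$, and has shown them complete for it. To our knowledge, the case of Gromov's theorem has not been studied, and neither a hardness result nor membership in a standard subclass of $\mathsf{TFNP}$ was known.

Neither direction follows from the usual arguments. Non-squeezing is not a fixed point statement, and its proofs work in spaces of curves or loops. For hardness, the difficulty is that a symplectic map cannot read one coordinate without disturbing another, and cannot erase a register. Indeed, the impossibility of erasing is what the theorem asserts.

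\subsection{Our results}

\begin{table}[t]
\centering
\caption{Complexity of finding a point of the unit ball that is mapped outside the cylinder of radius $r$. A gate is the flow of a Hamiltonian of degree at most three (Definition~\ref{def:gate}), and $L$ bounds the map and its first two derivatives.}
\label{tab:results}
\smallskip
\begin{tabular}{cccc}
\toprule
\textbf{Map} & \textbf{Radius} & \textbf{Complexity} & \textbf{Reference}\\
\midrule
One gate & $1-1/\poly$ & Polynomial time & Section~\ref{sec:two}\\
Two gates & $1-1/\poly$ & $\PPAD$-complete & Theorems~\ref{thm:two} and~\ref{thm:member}\\
Nine gates & Any constant in $(0,1)$ & $\PPAD$-complete & Theorems~\ref{thm:nine} and~\ref{thm:member}\\
Oracle & Any constant in $(1/\sqrt2,1)$ & $L^{\Theta(n)}$ queries & Theorem~\ref{thm:query}\\
\bottomrule
\end{tabular}
\end{table}

Our main result classifies the problem (Table~\ref{tab:results}).

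\begin{theorem}\label{thm:main}
For every constant $r\in(0,1)$, finding $x\in\B$ with $|\varphi_1(x)|>r$ is $\PPAD$-complete. Hardness holds when $\varphi$ is a composition of nine gates. Membership holds for every efficiently computable symplectomorphism that is polynomially bounded on $\B$ together with its first two derivatives, and for every $r\le1-1/\poly$.
\end{theorem}

So there are explicit Hamiltonian maps that, as far as an efficient algorithm can tell, squeeze the ball by any constant factor, unless $\PPAD$ is easy. Under quasi-polynomial reductions the radius can be lowered to $2^{-(\log n)^{1-\gamma}}$ for any $\gamma>0$ (Corollary~\ref{cor:quasi}).

We also determine the number of gates at which the problem becomes hard.

\begin{theorem}\label{thm:intro-two}
For $r=1-1/\poly(n)$, the problem is solvable in polynomial time for one gate and is $\PPAD$-complete for two.
\end{theorem}

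\paragraph{Implications for black-box algorithms}
Our construction also gives an unconditional lower bound, which matches a search over a net of the ball.

\begin{theorem}\label{thm:intro-query}
Fix $r\in(1/\sqrt2,1)$. If $L$ is at least a suitable power of $n$, the deterministic query complexity of the problem is $L^{\Theta(n)}$.
\end{theorem}

\subsection{Technical approach}

We call each complex coordinate a \emph{mode}, and its squared modulus its \emph{mass}. A point of $\B$ has total mass at most one.

\paragraph{Measuring and selecting}
The masses of the modes Poisson-commute. They can therefore be copied into auxiliary pointer modes, as in von Neumann's model of measurement~\cite{vN32}. The copy disturbs only phases. We then apply a unitary map, controlled by the pointers, that moves a combination of light modes to the output. If the modes come in pairs and we use only the lighter mode of each pair, the output has mass at most about $1/2$.

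\paragraph{Hiding the ties}
This selection cannot be made continuously when every pair is tied. We let the mass differences encode a point $x$, and we choose a side of the $j$th pair by the sign of $F_j(x)-x_j$, where $F$ is a hard Brouwer function. All pairs are then tied only at approximate fixed points of $F$. A tree of copies of this gadget halves the mass at every level (Lemma~\ref{lem:mass}).

\paragraph{Reducing to cubic Hamiltonians}
A mode displaced far from the origin and rotated through an angle $\theta$ has real part nearly proportional to $\cos\theta$. By Fourier approximation, one gate can thus evaluate a whole layer of Lipschitz functions. Six layers compute the selection, whatever the depth of the tree (Lemma~\ref{lem:network}).

\paragraph{Reducing to Brouwer's theorem}
For membership we follow the variational proof of Hofer and Zehnder~\cite[Chapter~3]{HZ94}, which uses the linking argument of Benci and Rabinowitz~\cite{BR79}. We restrict their action functional to loops of polynomial degree. Gradient descent, run for polynomially many steps from a box of loops, must leave some loop at positive action, and finding that loop is a Brouwer problem. Its trajectory passes near a critical point. We choose the Hamiltonian so that every such near-critical loop passes through a solution (Lemmas~\ref{lem:pointwise} and~\ref{lem:critical}).

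\subsection{Further related work}

The closest complexity result in symplectic geometry that we know is due to Leipold and Vallentin~\cite{LV24}, who showed that computing the Ekeland--Hofer--Zehnder capacity of a polytope is $\mathsf{NP}$-hard. That problem asks for the value of an invariant. Ours is a total search problem, and so is not $\mathsf{NP}$-hard unless $\mathsf{NP}=\mathsf{coNP}$.

The factor $1/2$ gained by one level of our gadget also appears in Biran's Lagrangian barriers~\cite{Bir01}, whose removal halves the capacity of a ball; see also~\cite{SSVZ}. In Hilbert space, non-squeezing holds for convex images under regularity assumptions~\cite{AM15}, but Abbondandolo~\cite{Abb26} recently showed that it fails in general. Our hard maps may be viewed as a finite-dimensional counterpart, in which the obstruction is present but hard to locate. We do not use his construction.

Two of our devices have precedents in min-max optimization. Bernasconi and Castiglioni~\cite{BC26} embed many copies of a hard instance, so that any failure of a gadget solves one of the copies. Anagnostides, Panageas, Sandholm, and Yan~\cite{APSY26} lower the degree of an objective by writing products through univariate functions of sums and approximating these with polynomially many auxiliary variables. They use tangent lines where we use cosines.

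\section{Preliminaries}

\paragraph{Symplectic maps}
We write $z_j=q_j+ip_j$, $\langle u,v\rangle=\operatorname{Re}\sum_ju_j\bar v_j$, and $\omega(u,v)=\langle iu,v\rangle$. A symplectomorphism is a smooth diffeomorphism of $\C^n$ that preserves $\omega$. The flow of a Hamiltonian $H$ is given by $\dot z=-i\nabla H(z)$, and it preserves $\omega$. A symplectic matrix and its inverse have the same operator norm.

\begin{definition}[\NS]\label{def:ns}
An instance consists of a rational $r\in(0,1)$ and a symplectomorphism $\varphi$ of $\C^n$ with
\[
|\varphi|,\ \|D\varphi\|,\ \|D^2\varphi\|\le L\quad\text{on }\B .
\]
The numbers $n$, $L$, and $\lceil1/(1-r)\rceil$ are given in unary. The map is given by procedures that evaluate $\varphi$ and $D\varphi$ on $\B$, and $\varphi^{-1}$ on the ball of radius $L+1$, to any number of bits in polynomial time. A solution is a rational point $x\in\B$ with $|\varphi_1(x)|>r$.
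\end{definition}

Formally, a verifier computes $|\varphi_1(x)|$ to within $(1-r)/4$ and accepts if the result exceeds $r+(1-r)/4$. Every accepted point is a solution, and every solution for the radius $(1+r)/2$ is accepted. This convention therefore affects none of our results.

\paragraph{Gates}
Definition~\ref{def:ns} involves a promise. Our hard instances lie in an explicit class for which the promise holds automatically.

\begin{definition}[Gates]\label{def:gate}
A \emph{gate} is either a translation or the time-one map of a Hamiltonian
\[
H=\tfrac12\,w^*A(c)\,w,\qquad A(c)=A_0+\sum_jc_jA_j .
\]
Here the modes are split into \emph{controls} and \emph{targets}, the vector $w$ collects the targets, $c_j$ is one of the two real coordinates of the $j$th control, and the matrices $A_j$ are Hermitian. A \emph{circuit} is a composition of gates. Its entries have rational real and imaginary parts, and a bound on their moduli is given in unary.
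\end{definition}

The flow of such a Hamiltonian is explicit. The vector $c$ stays constant and $w(\tau)=e^{-i\tau A(c)}w$. The other coordinate of the $j$th control changes by
\begin{equation}\label{eq:flow}
\pm\frac12\int_0^1w(\tau)^*A_jw(\tau)\,d\tau ,
\end{equation}
with the plus sign when $c_j$ is a $p$-coordinate.

The exponentials are unitary. By Duhamel's formula, a gate and its first two derivatives are therefore polynomially bounded on balls of polynomial radius. They can be evaluated there by Taylor series, and the inverse of a gate is a gate. By the chain rule, circuits with a fixed number of gates satisfy Definition~\ref{def:ns} with a polynomial $L$.

\paragraph{Pure circuit}
A $\PC$ instance has $k$ nodes, each the output of exactly one constraint. A solution labels the nodes by $0$, $1$, or $\bot$, subject to two kinds of constraints.
\begin{itemize}
\item A NOR constraint has inputs $u,v$. Its output must be $1$ if both inputs are $0$, and must be $0$ if some input is $1$.
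\item A PURIFY constraint has one input $u$ and two outputs. At least one output must be in $\{0,1\}$, and if $u$ is in $\{0,1\}$, both outputs must equal it.
\end{itemize}

\begin{theorem}[\cite{DFHM24}]\label{thm:pc}
$\PC$ is $\PPAD$-complete.
\end{theorem}

Let $\clip(s)=\min\{1,\max\{0,s\}\}$. We encode an instance by the map $F:\R^k\to[0,1]^k$ with $F_j(x)=\clip(\ell_j(x))$. For the output of a NOR constraint, $\ell_j(x)=3-4x_u-4x_v$. For the two outputs of a PURIFY constraint, $\ell_j(x)$ is $4x_u-1$ and $4x_u-2$, respectively. We call $x\in[0,1]^k$ \emph{good} if $\|F(x)-x\|_\infty\le1/10$.

\begin{lemma}\label{lem:good}
A good point yields a solution of the $\PC$ instance.
\end{lemma}

\begin{proof}
Label $j$ by $0$ if $x_j\le1/10$, by $1$ if $x_j\ge9/10$, and by $\bot$ otherwise. If $F_j(x)\in\{0,1\}$, then $j$ receives that label. For a NOR constraint, $\ell_j\ge1$ when both inputs have label $0$, and $\ell_j\le0$ when one has label $1$. For a PURIFY constraint, both outputs of $F$ are $0$ when $x_u\le1/4$, and both are $1$ when $x_u\ge3/4$. The first is $1$ when $x_u\ge1/2$, and the second is $0$ when $x_u\le1/2$.
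\end{proof}

\paragraph{Brouwer fixed points}
We use two standard results.

\begin{theorem}[\cite{Pap94,EY10}]\label{thm:brouwer}
Let $f$ map a rational box to itself. Suppose that $f$ is $2^{\poly}$-Lipschitz and can be evaluated to any number of bits in polynomial time. Given $\delta>0$ in binary, finding $u$ with $\|f(u)-u\|_\infty\le\delta$ is in $\PPAD$.
\end{theorem}

\begin{theorem}[\cite{HPV89}]\label{thm:hpv}
There is an absolute constant $c_0>0$ with the following property. Let $k\ge3$ and $0<\epsilon\le c_0$. Consider deterministic algorithms with oracle access to a map $F:[0,1]^k\to[0,1]^k$ that is $2$-Lipschitz in $\ell_\infty$. Finding $x$ with $\|F(x)-x\|_\infty\le\epsilon$ takes at least $(c_0/\epsilon)^{k-2}$ evaluations in the worst case.
\end{theorem}

\paragraph{Cosine approximation}
We record a form of Fej\'er's theorem.

\begin{lemma}\label{lem:cos}
Let $f:\R\to[0,1]$ be $2$-Lipschitz and polynomial-time computable, let $R\ge1$ be an integer, and let $\zeta\in(0,1)$. In time $\poly(R,1/\zeta)$ one can compute a function
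\[
\tilde f(s)=\sum_l\gamma_l\cos(\omega_ls+\vartheta_l)
\]
with rational parameters of magnitude $\poly(R,1/\zeta)$, such that $|\tilde f-f|\le\zeta$ on $[-R,R]$ and $-\zeta\le\tilde f\le1+\zeta$ on $\R$.
\end{lemma}

\begin{proof}
Extend $f|_{[-R,R]}$ by linear interpolation to a $2\pi R$-periodic, $2$-Lipschitz function with values in $[0,1]$. Its Fej\'er mean of order $m$ has uniform error $O(R\log m/m)$ and rational frequencies $l/R$. Compute the coefficients by Riemann sums, and round the amplitudes and phases.
\end{proof}

\paragraph{Notation}
We write $|\cdot|$ for the Euclidean norm. For a real vector $\theta$, let $\Omega(\theta)$ be the antisymmetric matrix
\[
\Omega(\theta)(o,w)=\Big(\sum_a\theta_aw_a,\ -o\,\theta\Big),\qquad o\in\C .
\]
It has norm $|\theta|$. The Hermitian matrix $A=i\Omega(\theta)$ generates the unitary $e^{-iA}=e^{\Omega(\theta)}$. If $e$ is a real unit vector, then $e^{\Omega(\pi e/2)}$ is a quarter turn, and
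\begin{equation}\label{eq:turn}
\text{the first coordinate of }e^{\Omega(\pi e/2)}(o,w)\text{ equals }\sum_ae_aw_a .
\end{equation}

\section{Hardness for every constant radius}\label{sec:nine}

In this section, we reduce $\PC$ to $\NS$ with nine gates. We first define which modes to select, and then implement the selection.

\subsection{A tree of copies}

Fix an integer $t\ge1$. Consider the rooted tree of depth $t$ in which every internal node $\nu$ has $2k$ children $\nu(j,\sigma)$, indexed by $j\in[k]$ and $\sigma\in\{+,-\}$. It has $K=(2k)^t$ leaves. We introduce one mode $w_\lambda$ for each leaf $\lambda$, and set $\delta=2^{-t}/K$.

Let $I_\lambda=|w_\lambda|^2$, where $\sum_\lambda I_\lambda\le1$. For a node $\nu$, let $I_\nu$ be the total mass of the leaves below it. Each internal node holds a point $x^\nu\in[0,1]^k$, defined by
\[
x^\nu_j=\clip\Big(\frac12+\frac{I_{\nu(j,+)}-I_{\nu(j,-)}}{\delta}\Big).
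\]
The edge from $\nu$ to $\nu(j,\sigma)$ receives the weight
\[
v_{\nu,j,\sigma}=\clip\big(20\,\sigma\,(F_j(x^\nu)-x^\nu_j)-1\big).
\]
Finally, for every leaf $\lambda$ we put
\[
u_\lambda=\clip\Big(\sum_{\text{edges above }\lambda}v\ -\ (t-1)\Big),
\qquad
e_\lambda=\frac{u_\lambda}{\max\{1,|u|\}} .
\]
The vector $e=e(I)$ is our selection. We first show that it is supported on little mass.

\begin{lemma}\label{lem:mass}
For every $I$, we have $\sum_{\lambda:\,e_\lambda\ne0}I_\lambda\le2^{1-t}$.
\end{lemma}

\begin{proof}
Call a node \emph{live} if all edges above it have positive weight. The weights are at most one, so every leaf with $e_\lambda\neq0$ is live.

At most one of $v_{\nu,j,+}$ and $v_{\nu,j,-}$ is positive. If $v_{\nu,j,+}>0$, then $x_j^\nu<F_j(x^\nu)\le1$, and so $I_{\nu(j,+)}-I_{\nu(j,-)}<\delta/2$. The case $v_{\nu,j,-}>0$ is symmetric. Hence
\[
v_{\nu,j,\sigma}>0\quad\Longrightarrow\quad
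I_{\nu(j,\sigma)}\le\frac{I_{\nu(j,+)}+I_{\nu(j,-)}}2+\frac\delta4 .
\]
Let $M_l$ be the total mass of the live nodes at depth $l$. Each depth contains at most $K$ pairs, so $M_{l+1}\le M_l/2+K\delta/4$. Since $M_0\le1$, we get $M_t\le2^{-t}+K\delta/2\le2^{1-t}$.
\end{proof}

Next, the selection is a unit vector unless one of the copies is solved.

\begin{lemma}\label{lem:unit}
If no $x^\nu$ is good, then $|e|=1$.
\end{lemma}

\begin{proof}
Every internal node has an index $j$ with $|F_j(x^\nu)-x^\nu_j|>1/10$, and thus an outgoing edge of weight $1$. Following such edges from the root, we reach a leaf with $u_\lambda=1$. Hence $|u|\ge1$.
\end{proof}

\subsection{Implementing the selection}

Besides the modes $w_\lambda$, we use an output mode $o=z_1$ and a number of auxiliary modes.

\begin{lemma}\label{lem:network}
Given $\zeta_0\in(0,1)$, one can construct in time $\poly(K,1/\zeta_0)$ a circuit of eight gates, and rational affine forms $\tilde e_\lambda$ in the real parts of the auxiliary modes, such that the following hold for every initial point in $\B$.
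\begin{itemize}
\item The circuit changes neither $o$ nor any $|w_\lambda|$.
\item After the circuit, $|\tilde e-e(I)|\le\zeta_0$.
\end{itemize}
\end{lemma}

\begin{proof}
We compute $e(I)$ from $I$ in six layers:
\begin{enumerate}
\item the coordinates $x^\nu_j$;
\item the values $F_j(x^\nu)$;
\item the weights $v_{\nu,j,\sigma}$;
\item the values $u_\lambda$ and $u_\lambda^2$;
\item the value $\varrho=\max\{1,\sum_\lambda u_\lambda^2\}^{-1/2}$;
\item the values $(u_\lambda+\varrho)^2/4$ and $(u_\lambda-\varrho)^2/4$, whose difference is $e_\lambda$.
\end{enumerate}
Each value is $f$ applied to an affine form in $I$ and the earlier values, where $f$ is one of
\[
\clip(s),\qquad\clip(s)^2,\qquad\max\{1,s\}^{-1/2},\qquad\min\{1,s^2/4\}.
\]
These functions are $2$-Lipschitz and take values in $[0,1]$. The absolute values of the coefficients of each affine form sum to at most an integer $P=\poly(K)$. We replace each $f$ by the cosine sum of Lemma~\ref{lem:cos}, with $R=2P$ and an accuracy $\zeta$ chosen below. Let $\Gamma\ge1$ bound $\sum_l|\gamma_l|$ for all four sums.

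We introduce one \emph{pointer} mode $(q_\lambda,p_\lambda)$ per leaf, and one \emph{carrier} mode $y_a$ per cosine term of each value. Let $G$ be a large integer. The gates are as follows.

The first gate translates every carrier by $G$.

The second gate has Hamiltonian $G\sum_\lambda p_\lambda|w_\lambda|^2$. It changes only the phase of $w_\lambda$, and by~\eqref{eq:flow} it adds $GI_\lambda$ to $q_\lambda$. Initially $|q_\lambda|\le1$, so now $q_\lambda/G$ is within $1/G$ of $I_\lambda$. We say that $q_\lambda/G$ \emph{represents} $I_\lambda$.

Each of the remaining six gates handles one layer. Consider a value $f(s)$ in that layer. Let $\tilde s$ be the affine form $s$ with each variable replaced by its representative. If $y_a$ is the carrier of the $l$th cosine term of this value, put $\theta_a=\omega_l\tilde s+\vartheta_l$. This is an affine form in the real parts of the pointers and the earlier carriers. The Hamiltonian of the gate is
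\[
\frac12\sum_a\theta_a|y_a|^2,
\]
summed over the carriers of the layer. The pointers and earlier carriers act as controls, so their real parts do not change. The carrier $y_a$ has so far only been translated, so it lies within distance $1$ of $G$. The gate multiplies it by $e^{-i\theta_a}$, and afterwards
\[
\big|\operatorname{Re}(y_a)/G-\cos\theta_a\big|\le1/G .
\]
We represent $f(s)$ by the sum of the terms $\gamma_l\operatorname{Re}(y_a)/G$ over its carriers.

Let $E_l$ be the largest error of a representative in the first $l$ layers, with $E_0=1/G$. As long as $E_{l-1}\le1$, all arguments $\tilde s$ lie in $[-R,R]$, and therefore
\[
E_l\le2P\,E_{l-1}+\zeta+\Gamma/G .
\]
There are only six layers. We can thus choose first $1/\zeta$ and then $G$, both $\poly(K,1/\zeta_0)$, so that $E_6\le\zeta_0/(2K)$. We let $\tilde e_\lambda$ be the difference of the two representatives for $\lambda$ in the last layer.
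\end{proof}

\subsection{The final rotation}

We are ready to prove the main theorem of this section.

\begin{theorem}\label{thm:nine}
For every rational $r\in(0,1)$, $\PC$ on $k$ nodes reduces to $\NS$ with radius $r$ and nine gates. The size of the circuit is $(2k)^{O(\log(2/r))}$, and it is constructed in time polynomial in this bound. In particular, the problem is $\PPAD$-hard for every constant $r$.
\end{theorem}

\begin{proof}
Let $t$ be the least positive integer with $2^{(1-t)/2}\le r/2$. Apply Lemma~\ref{lem:network} with $\zeta_0=r/8$. Multiplying $\tilde e$ by a rational approximation of $\pi/2$ gives affine forms $\theta$ with $|\theta-\pi e/2|\le r/2$. The ninth gate has targets $(o,w)$ and matrix $A=i\Omega(\theta)$.

Let $x\in\B$, and suppose that none of the points $x^\nu$ computed from its masses is good. Then $|e|=1$ by Lemma~\ref{lem:unit}. Let $(o,w')$ be the targets just before the ninth gate. This vector has norm at most one, and $|w'_\lambda|^2=I_\lambda$. By Duhamel's formula,
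\[
\big\|e^{\Omega(\theta)}-e^{\Omega(\pi e/2)}\big\|\le|\theta-\pi e/2|\le r/2 .
\]
Combining this with~\eqref{eq:turn}, the Cauchy--Schwarz inequality, and Lemma~\ref{lem:mass}, we get
\[
|\varphi_1(x)|\le\Big|\sum_\lambda e_\lambda w'_\lambda\Big|+\frac r2\le2^{(1-t)/2}+\frac r2\le r .
\]
Consequently, for every solution $x$, some $x^\nu$ is good. We compute all the points $x^\nu$ and apply Lemma~\ref{lem:good}.
\end{proof}

Since the number of gates does not depend on $r$, we may let $r$ decrease with the dimension.

\begin{corollary}\label{cor:quasi}
Fix $\gamma\in(0,1)$. If $\NS$ with nine gates and radius $2^{-(\log n)^{1-\gamma}}$ is solvable in polynomial time, then every problem in $\PPAD$ is solvable in quasi-polynomial time.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:nine} with $\log(1/r)=\lceil(\log k)^{1/\gamma}\rceil$. Then $\log n=O((\log k)^{1+1/\gamma})$, so
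\[
(\log n)^{1-\gamma}=O\big((\log k)^{1/\gamma-\gamma}\big)\le\log(1/r)
\]
for large $k$. A solution for the radius in the statement is therefore a solution for $r$.
\end{proof}

\section{Reducing to two gates}\label{sec:two}

For a single gate the problem is easy. For a translation, one of the points $(\pm1,0,\dots,0)$ is a solution. If the first mode is a control, then $(1,0,\dots,0)$ is a solution. If it is a target, we set the controls to zero and let $w$ be a rational approximation of the conjugate of the first row of $e^{-iA_0}$.

A second gate makes the problem hard. When $r$ is close to one, a solution nearly attains equality in the Cauchy--Schwarz inequality. This forces the masses themselves to carry out the computation.

\begin{theorem}\label{thm:two}
$\NS$ with two gates is $\PPAD$-hard for $r=1-\Theta(1/n^2)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cos} to $\clip$, with $R=12$ and $\zeta=1/200$. This gives a fixed sum $\tilde f(s)=\sum_l\gamma_l\cos(\omega_ls+\vartheta_l)$. Put $\Gamma=\sum_l|\gamma_l|$. For a real vector $q$ indexed by the pairs $a=(j,l)$ with $j\in[k]$, define the affine forms
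\[
\xi_j(q)=\sum_l\gamma_l\,q_{(j,l)},\qquad
\theta_{(j,l)}(q)=\omega_l\,\ell_j(\xi(q))+\vartheta_l .
\]
Add dummy indices with $\theta_a=0$ until the number $M=O(k)$ of indices is a power of four.

For each index $a$ we use a pointer $(q_a,p_a)$ and two modes $w_{a,+},w_{a,-}$, so that $n=3M$. The first gate has Hamiltonian
\[
M\sum_ap_a\big(|w_{a,+}|^2-|w_{a,-}|^2\big).
\]
The second gate is controlled by $q$ and applies $e^{\Omega(\theta_a(q)/2)}$ to each pair $(w_{a,+},w_{a,-})$. The output is $M^{-1/2}\sum_aw_{a,+}$. To make it the first coordinate, we express both gates in the coordinates given by the normalized Hadamard transform of $(w_{a,+})_a$. This transform is rational and unitary, so both Hamiltonians keep the form of Definition~\ref{def:gate}.

Let $r=1-\epsilon$ and let $x$ be a solution. Write $q^0$ and $w$ for its initial coordinates. After the first gate, the pointers are
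\[
q_a=q_a^0+M\big(|w_{a,+}|^2-|w_{a,-}|^2\big),
\]
and $w$ has become a vector $w'$ with the same moduli. The output equals $\sum_{a,\sigma}e_{a,\sigma}w'_{a,\sigma}$, where $e$ is the unit vector
\[
e_{a,+}=\frac{\cos(\theta_a(q)/2)}{\sqrt M},\qquad
e_{a,-}=\frac{\sin(\theta_a(q)/2)}{\sqrt M}.
\]
Thus $\sum_{a,\sigma}|e_{a,\sigma}||w_{a,\sigma}|>1-\epsilon$. Since $|w|\le1$, this gives
\[
\sum_{a,\sigma}\big(|e_{a,\sigma}|-|w_{a,\sigma}|\big)^2\le2\epsilon .
\]
It also gives $|w|>1-\epsilon$, and hence $|q^0|^2\le2\epsilon$. In particular, $|w_{a,\sigma}|^2$ is within $2\sqrt{2\epsilon}$ of $e_{a,\sigma}^2$. Using $M(e_{a,+}^2-e_{a,-}^2)=\cos\theta_a(q)$, we conclude that
\[
|q_a-\cos\theta_a(q)|\le5M\sqrt{2\epsilon}\qquad\text{for all }a .
\]

Choose $\epsilon=\Theta(1/M^2)$ with $5M\Gamma\sqrt{2\epsilon}\le1/200$, and let $\xi=\xi(q)$. Then $|\xi_j-\tilde f(\ell_j(\xi))|\le1/200$ for all $j$. The global bound on $\tilde f$ gives $\xi\in[-0.01,1.01]^k$. Hence $|\ell_j(\xi)|\le12$, and so $\|\xi-F(\xi)\|_\infty\le1/100$. Since $F$ is $8$-Lipschitz in $\ell_\infty$, the coordinatewise clip of $\xi$ is good. Lemma~\ref{lem:good} completes the proof.
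\end{proof}

\section{Reducing to Brouwer's theorem}\label{sec:member}

In this section, we prove that $\NS$ is in $\PPAD$. Put
\[
\psi=\varphi^{-1},\qquad z^\circ=\varphi(0),\qquad T=D\varphi(0),\qquad
\eta=\frac{1-r^2}{10},\qquad\kappa=\frac\eta{L^2}.
\]
On $\varphi(\B)$ we have $\|D\psi\|\le L$ and $\|D^2\psi\|\le L^4$. We may assume that $|z^\circ_1|^2\le r^2+\eta/2$, since otherwise the origin is a solution. The letter $C$ denotes a bound that is polynomial in $L$ and $1/\eta$ and may change from line to line. It never depends on the degree $N$ introduced below.

\subsection{The Hamiltonian}

Let $b=\pi(1+\eta)$. Define a concave function $h$ and a convex function $g$ on $[0,\infty)$ by $h(0)=g(0)=0$ and
\[
h'(s)=\pi(1-\eta)\clip\Big(\frac{1-2\eta-s}{\eta}\Big),\qquad
g'(s)=b\,\clip\Big(\frac{s-r^2-2\eta}{\eta}\Big).
\]
The maximum $m$ of $h$ satisfies $\pi(1-4\eta)\le m\le\pi$. Moreover, $b(r^2+3\eta)=\pi(1+\eta)(1-7\eta)\le m$. It follows that
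\begin{equation}\label{eq:g}
g(s)\ge bs-m\qquad\text{and}\qquad sg'(s)-g(s)\le m\qquad\text{for all }s\ge0 .
\end{equation}
Let $\hat Q=\operatorname{diag}(1,\kappa,\dots,\kappa)$ and $Q(z)=\langle\hat Qz,z\rangle$. On $\varphi(\B)$ we have $Q(z)\le|z_1|^2+\eta$. Our Hamiltonian is
\[
H(z)=h\big(|\psi(z)|^2\big)+g\big(Q(z)\big)\ \ge\ 0 .
\]
Its first term is constant outside $\varphi(\B)$, a set contained in the ball of radius $L$. Hence $H$ and $\nabla H$ can be evaluated anywhere in polynomial time. The gradient is $C$-Lipschitz, and since $g'=b$ on $[1,\infty)$,
\begin{equation}\label{eq:asym}
|\nabla H(z)-2b\hat Qz|\le C\qquad\text{for all }z .
\end{equation}

We need an upper bound on $H$ around $z^\circ$.

\begin{lemma}\label{lem:quartic}
For all $v\in\C^n$, we have $H(z^\circ+Tv)\le\pi(1-\eta/2)|v|^2+C|v|^4$.
\end{lemma}

\begin{proof}
Since $\|D\psi\|\le L$ on $\varphi(\B)$, this set contains the ball of radius $1/L$ around $z^\circ$. Taylor's theorem gives $|\psi(z^\circ+Tv)-v|\le L^6|v|^2$ for $|v|\le1/L^2$. Also $Q(z^\circ)\le r^2+3\eta/2$. So there is $v_0\ge1/C$ such that $|v|\le v_0$ implies
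\[
|\psi(z^\circ+Tv)|^2\le(1+\eta/2)|v|^2\qquad\text{and}\qquad Q(z^\circ+Tv)\le r^2+2\eta .
\]
For such $v$, the term $g$ vanishes and $H\le\pi(1-\eta)(1+\eta/2)|v|^2\le\pi(1-\eta/2)|v|^2$. For $|v|\ge v_0$ we have $H\le m+bQ\le C|v|^4$.
\end{proof}

The symplectic area of a smooth loop $z:\R/\mathbb Z\to\C^n$ is $a(z)=\frac12\int_0^1\omega(z,\dot z)\,dt$. The next lemma is what links loops to solutions. The vector field in it is used only in the analysis.

\begin{lemma}\label{lem:pointwise}
There is a vector field $X$ on $\C^n$ with $|X(0)|\le C$ and $\|DX\|\le C$ such that:
\begin{enumerate}
\item $a(z)=\int_0^1\langle X(z),-i\dot z\rangle\,dt$ for every smooth loop $z$;
\item if $\langle X(z),\nabla H(z)\rangle>H(z)$ at a point $z$, then $|\psi(z)|^2<1-\eta$ and $|z_1|^2>r^2+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_0(z)=z/2$ and $X_1(z)=D\varphi(\psi(z))\,\psi(z)/2$. The form $\omega(X_0,\cdot)$ is a primitive of $\omega$. The form $\omega(X_1,\cdot)$ is its pullback under $\psi$, and so is another primitive. Their difference $\omega(X_1-X_0,\cdot)$ is therefore $df$ for a function $f$ with $f(z^\circ)=0$.

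On $\varphi(\B)$, the first two derivatives of $f$ are bounded by $C$. So is $f$ itself, as we see by integrating along the image of a radius. Let $\chi$ be a smooth function of $|\psi|^2$, with first two derivatives bounded by $C$, that equals $1$ for $|\psi|^2\le1-2\eta$ and $0$ for $|\psi|^2\ge1-\eta$. Define $X$ by
\[
\omega(X,\cdot)=\omega(X_0,\cdot)+d(\chi f).
\]
The bounds on $X$ follow. So does the first claim, because an exact form integrates to zero over a loop.

For the second claim, let $s=|\psi(z)|^2$ and $\Delta=\langle X,\nabla H\rangle-H$ at $z$.
\begin{itemize}
\item Suppose that $s\ge1-\eta$. Then $X=X_0$, $h(s)=m$, and $h'(s)=0$. By~\eqref{eq:g}, $\Delta=Qg'(Q)-g(Q)-m\le0$.
\item Suppose that $s<1-\eta$ and $Q(z)\le r^2+2\eta$, so that $g$ and $g'$ vanish. If $s\le1-2\eta$, then $X=X_1$ and $\langle X_1,\nabla|\psi|^2\rangle=s$. Hence $\Delta=sh'(s)-h(s)\le0$ by concavity. If $s>1-2\eta$, then $\nabla H=0$ and $\Delta=-m$.
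\end{itemize}
Thus $\Delta>0$ forces $s<1-\eta$ and $Q(z)>r^2+2\eta$, and then $|z_1|^2\ge Q(z)-\eta>r^2+\eta$.
\end{proof}

\subsection{Near-critical loops}

Let $E$ be the space of loops $z(t)=\sum_{|l|\le N}c_le^{2\pi ilt}$ with $c_l\in\C^n$. We give it the $L^2$ inner product and norm $\|\cdot\|$. Then $a(z)=\pi\sum_ll|c_l|^2$ and $\nabla a(z)=-i\dot z$. Let $\avg$ denote the average over the $2N+1$ nodes $t_j=j/(2N+1)$. It agrees with the integral on trigonometric polynomials of degree at most $2N$. The \emph{action} is
\[
A(z)=a(z)-\avg H(z(t_j)).
\]
Its gradient is $-i\dot z$ minus the element of $E$ that interpolates the values $\nabla H(z(t_j))$. The squared norm of an element of $E$ is the average of its squared values at the nodes. Hence $\nabla A$ is Lipschitz with a constant $\Lambda\le2\pi N+C$.

\begin{lemma}\label{lem:critical}
If $z\in E$ and $\|\nabla A(z)\|\le\gamma\le1$, then
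\[
A(z)\le\avg\big(\langle X,\nabla H\rangle-H\big)(z(t_j))+C\big(\gamma+N^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:asym}, $\|-i\dot z-2b\hat Qz\|\le C$. The operator $-i\frac d{dt}-2b\hat Q$ is diagonal in the Fourier basis, with eigenvalues $2\pi(l-1-\eta)$ and $2\pi(l-(1+\eta)\kappa)$. All of them have modulus at least $2\pi\kappa$. Therefore $\|z\|\le C$. It follows that $\|\dot z\|\le C$ and $\avg|\nabla H(z(t_j))|\le C$.

The loop $Y=X\circ z$ thus satisfies $\|Y\|+\|\dot Y\|\le C$. Let $\xi$ be its orthogonal projection onto $E$. By the Cauchy--Schwarz inequality,
\[
\sup_t|Y(t)-\xi(t)|\le\sum_{|l|>N}|\hat Y_l|\le\|\dot Y\|\,N^{-1/2}.
\]
Since $-i\dot z\in E$, the first part of Lemma~\ref{lem:pointwise} gives
\begin{align*}
a(z)=\langle\xi,-i\dot z\rangle
&=\langle\xi,\nabla A(z)\rangle+\avg\langle\xi(t_j),\nabla H(z(t_j))\rangle\\
&\le C\gamma+\avg\langle X,\nabla H\rangle(z(t_j))+CN^{-1/2}.
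\end{align*}
Subtracting $\avg H(z(t_j))$ proves the lemma.
\end{proof}

\subsection{Linking}

Let $E^+$ and $E^{\le0}$ be the loops with only positive and only nonpositive frequencies, respectively. Split $T=T_c+T_a$ into its complex-linear and antilinear parts. The identity $\omega(Tv,Tiv)=\omega(v,iv)$ reads $|T_cv|^2-|T_av|^2=|v|^2$. Hence $T_c$ is invertible and $\|T_c^{-1}\|\le1$.

Acting pointwise, $T_c$ preserves $E^+$, while $T_a$ maps $E^+$ into $E^{\le0}$. So every $z\in E$ can be written uniquely as
\[
z=z^\circ+y(z)+Tv(z),\qquad y(z)\in E^{\le0},\quad v(z)\in E^+ .
\]
Explicitly, $v(z)$ is $T_c^{-1}$ applied to the positive-frequency part of $z$.

We first exhibit a sphere on which the action is positive.

\begin{lemma}\label{lem:sphere}
There are $\alpha,\beta\ge1/C$ with $\alpha\le1/L$ such that $A\ge2\beta$ on
\[
S=\{z^\circ+Tv:\ v\in E^+,\ a(v)=\alpha^2\}.
\]
\end{lemma}

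\begin{proof}
Let $v=\sum_{l\ge1}c_le^{2\pi ilt}$. Then $\pi\|v\|^2\le a(v)$. The $j$th Fourier coefficient of $|v|^2$ has modulus at most $\sum_l|c_{l+j}||c_l|$. Young's convolution inequality and H\"older's inequality give
\[
\int_0^1|v|^4\le\Big(\sum_l|c_l|^{4/3}\Big)^3\le\Big(\sum_ll|c_l|^2\Big)^2\sum_ll^{-2}\le a(v)^2 .
\]
Both $|v|^2$ and $|v|^4$ have degree at most $2N$, so their averages equal their integrals. Since $T$ is symplectic, $a(z^\circ+Tv)=a(v)$. By Lemma~\ref{lem:quartic},
\[
A(z^\circ+Tv)\ge\tfrac\eta2\,a(v)-C\,a(v)^2 .
\]
It suffices to take $\alpha^2\le\eta/(4C)$ and $\beta=\eta\alpha^2/8$.
\end{proof}

Next we construct a box whose boundary has nonpositive action. Let
\[
v_1(t)=e^{2\pi it}\,T_c^{-1}(1,0,\dots,0),\qquad\text{so that}\qquad\pi/L^2\le a(v_1)\le\pi .
\]
Put $R_1=\lceil1/\eta\rceil$ and $R_2=\lceil L+LR_1+1/\kappa\rceil$. Let $\Sigma$ be the box of pairs $(y,s)\in E^{\le0}\times[0,R_1]$ in which all real coordinates of the Fourier coefficients of $y$ lie in $[-R_2,R_2]$. We map it to $E$ by
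\[
\iota(y,s)=z^\circ+y+sTv_1 .
\]

\begin{lemma}\label{lem:box}
We have $A\circ\iota\le\pi$ on $\Sigma$, and $A\circ\iota\le0$ on $\partial\Sigma$.
\end{lemma}

\begin{proof}
The positive-frequency part of $\iota(y,s)$ is $se^{2\pi it}(1,0,\dots,0)$. The remaining part is $y'=z^\circ+y+sT_av_1$. So the area is at most $\pi s^2$, and the average of $Q$ is at least $s^2+\kappa\|y'\|^2$. By~\eqref{eq:g},
\[
A(\iota(y,s))\le\pi s^2-b\big(s^2+\kappa\|y'\|^2\big)+m\le\pi\big(1-\eta s^2-\kappa\|y'\|^2\big).
\]
This is at most $\pi$, and it is nonpositive if $s=R_1$. It is also nonpositive if $\|y\|\ge R_2$, because then $\|y'\|\ge1/\kappa$. Finally, if $s=0$, the area is nonpositive and $H\ge0$.
\end{proof}

We can now state the main theorem of this section.

\begin{theorem}\label{thm:member}
$\NS$ is in $\PPAD$.
\end{theorem}

\begin{proof}
The constants in Lemmas~\ref{lem:critical} and~\ref{lem:sphere} do not depend on $N$. We may therefore choose polynomial $N$ and $1/\gamma$ with $C(\gamma+N^{-1/2})<\beta$, where $C$ is the constant of Lemma~\ref{lem:critical}. Consider the damped gradient step
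\[
\Phi(z)=z-\Lambda^{-1}\clip\big(A(z)/\beta\big)\,\nabla A(z).
\]
It fixes every loop with $A\le0$ and never increases $A$. If $A(z)\ge\beta$, it decreases $A$ by at least $\|\nabla A(z)\|^2/(2\Lambda)$. Let $M=\lceil2\pi\Lambda/\gamma^2\rceil$, and define
\[
\Psi(z)=\Big(y(z),\ \sqrt{a(v(z))/a(v_1)}\Big),\qquad\Theta=\Psi\circ\Phi^M\circ\iota .
\]
We have $\Psi\circ\iota=\mathrm{id}$ on $\Sigma$. By Lemma~\ref{lem:box}, $\Theta$ is the identity on $\partial\Sigma$. Furthermore $S=\Psi^{-1}(u^*)$, where $u^*=(0,\alpha/\sqrt{a(v_1)})$. The point $u^*$ lies in $\Sigma$, at distance at least $\alpha/2$ from $\partial\Sigma$.

Since $\|\Phi(z)\|\le2\|z\|+C$, the first $M$ iterates stay in a ball of radius $2^{\poly}$. On that ball $\Phi$ is $2^{\poly}$-Lipschitz. Hence $\Theta$ has a Lipschitz constant $\Lambda'=2^{\poly}$ in $\ell_\infty$, and it can be evaluated to any number of bits in polynomial time. We apply Theorem~\ref{thm:brouwer} to the map
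\[
u\ \longmapsto\ \operatorname{proj}_\Sigma\big(u+u^*-\Theta(u)\big),
\]
with a sufficiently small $\delta=2^{-\poly}$. Let $u$ be the resulting approximate fixed point.

Suppose that $u$ is within $\delta$ of $\partial\Sigma$. Then $\|\Theta(u)-u\|_\infty\le(\Lambda'+1)\delta$, so the image of $u$ is within $(\Lambda'+1)\delta$ of $u^*$. But the image is also within $2\delta$ of $\partial\Sigma$, which is impossible for small $\delta$. Thus $u$ is farther than $\delta$ from $\partial\Sigma$, and its image lies in the interior. The projection is then inactive, and $\|\Theta(u)-u^*\|_\infty\le\delta$.

Let $z^{(i)}=\Phi^i(\iota(u))$. The loop $z^{(M)}$ is within $\poly\cdot\delta$ of $S$, and $A$ is polynomially Lipschitz near $S$. By Lemma~\ref{lem:sphere}, $A(z^{(M)})\ge\beta$. Together with Lemma~\ref{lem:box}, this gives
\[
\pi\ge A(z^{(0)})\ge A(z^{(1)})\ge\dots\ge A(z^{(M)})\ge\beta .
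\]
Some step therefore decreases $A$ by at most $\pi/M$. For that step, $\|\nabla A(z^{(i)})\|\le\gamma$. By Lemma~\ref{lem:critical}, we have $\langle X,\nabla H\rangle>H$ at some node $z=z^{(i)}(t_j)$. By Lemma~\ref{lem:pointwise}, the point $x=\psi(z)$ satisfies
\[
|x|^2<1-\eta\qquad\text{and}\qquad|\varphi_1(x)|^2>r^2+\eta .
\]
These margins absorb rounding errors. We find a solution by testing the polynomially many nodes that lie in the ball of radius $L+1$.
\end{proof}

Theorems~\ref{thm:nine}, \ref{thm:two}, and~\ref{thm:member} together prove Theorems~\ref{thm:main} and~\ref{thm:intro-two}.

\section{Query complexity}\label{sec:query}

We now give the algorithm only oracle access to the map. A query at a point returns $\varphi$, $\varphi^{-1}$, and their derivatives at that point. The lower bound uses one level of the gadget of Section~\ref{sec:nine}, with a smooth control in place of the cosine layers.

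\begin{theorem}\label{thm:query}
For every $r\in(1/\sqrt2,1)$ there is a constant $C_0$ such that, for $n\ge10$ and $L\ge n^{C_0}$, the deterministic query complexity of $\NS$ is $L^{\Theta(n)}$.
\end{theorem}

\begin{proof}
For the upper bound, query a net of $\B$ of mesh $(1-r)/(2L)$. It has $L^{O(n)}$ points, and by Gromov's theorem it contains a solution.

For the lower bound, let $k=\lfloor(n-1)/3\rfloor$, and let $F$ be an oracle as in Theorem~\ref{thm:hpv}. Fix a smooth function $\vartheta\ge0$, compactly supported in $(-1,1)$, whose integer translates sum to one. For $q\in\R^k$ define
\[
\tilde F(q)=\sum_{g\in\mathbb Z^k}F(\clip(\epsilon g))\prod_{j=1}^k\vartheta(q_j/\epsilon-g_j),
\]
where $\clip$ acts coordinatewise. This map takes values in $[0,1]^k$, and $\|\tilde F(q)-F(\clip q)\|_\infty\le2\epsilon$. Its partial derivatives of order at most three are $O(\epsilon^{-3})$. Near any point it is determined by $2^k$ values of $F$.

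Fix a smooth step $\chi:\R\to[0,1]$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Fix also a smooth positive function $\varrho$ on $\R$ with $\varrho(s)=s^{-1/2}$ for $s\ge1$. Put
\[
u_{j,\sigma}(q)=\chi\big(\sigma(\tilde F_j(q)-q_j)/\epsilon\big),\qquad e(q)=\varrho\big(|u(q)|^2\big)\,u(q).
\]
We use the output mode $o$, modes $w_{j,\pm}$, and pointers $(q_j,p_j)$. Any remaining modes are idle. Let $G=k/(r^2-1/2)$. The map $\varphi$ is the composition of two time-one maps. The first has Hamiltonian
\[
G\sum_jp_j\big(|w_{j,+}|^2-|w_{j,-}|^2\big).
\]
The second has Hamiltonian $\frac12W^*\,i\Omega(\pi e(q)/2)\,W$, where $W=(o,w)$. Its flow is given by~\eqref{eq:flow}, with $A_j$ replaced by the derivative of the matrix in $q_j$. Hence $\varphi$ is a symplectomorphism, and on $\B$ it is bounded together with its first two derivatives by $(k/\epsilon)^{C_1}$, for a constant $C_1=C_1(r)$. Each query to $\varphi$ or $\varphi^{-1}$ can be answered with $2^k$ evaluations of $F$.

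Let $x\in\B$, and let $q$ be the vector of pointers after the first map. Then $q_j$ is within $1$ of $G(|w_{j,+}|^2-|w_{j,-}|^2)$. If $e_{j,+}(q)\ne0$, then $q_j<1$. If $e_{j,-}(q)\ne0$, then $q_j>0$. At most one of the two cases occurs for each $j$, and in either case the selected mode exceeds its partner in mass by at most $2/G$. So $e(q)$ is supported on mass at most $1/2+k/G=r^2$.

If $\|\tilde F(q)-q\|_\infty\ge\epsilon$, then $|e(q)|=1$, and~\eqref{eq:turn} gives $|\varphi_1(x)|\le r$. Every solution therefore satisfies $\|\tilde F(q)-q\|_\infty<\epsilon$, and then $\clip q$ is a $3\epsilon$-approximate fixed point of $F$. By Theorem~\ref{thm:hpv}, the number of queries is at least
\[
2^{-k}\big(c_0/(3\epsilon)\big)^{k-2}.
\]
Take $\epsilon=kL^{-1/C_1}$. If $C_0$ is large enough, this bound is $L^{\Omega(n)}$.
\end{proof}

\section{Conclusions and future research}

We showed that finding a point promised by Gromov's non-squeezing theorem is $\PPAD$-complete. Hardness holds for a constant number of explicit flows of degree at most three and for arbitrarily thin cylinders of constant radius. In the oracle model, deterministic algorithms cannot beat exhaustive search by more than a constant in the exponent when the radius exceeds $1/\sqrt2$.

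Several questions remain. Our membership proof needs polynomial bounds on the derivatives, because the degree of the loops grows with $L$. We do not know whether the problem stays in $\PPAD$ when $L$ is given in binary. We also do not know whether hardness extends to the radius $n^{-\Omega(1)}$, or whether the query bound extends to all constant radii and to randomized algorithms. Finally, what is the complexity of finding the closed orbit that exists on every star-shaped energy surface?

\begin{thebibliography}{99}
\small

\bibitem{Abb26} A.~Abbondandolo. A symplectic Hilbert hotel. arXiv:2611.29607, 2026.

\bibitem{AM15} A.~Abbondandolo and P.~Majer. A non-squeezing theorem for convex symplectic images of the Hilbert ball. \emph{Calc. Var. Partial Differential Equations} 54, 2015.

\bibitem{APSY26} I.~Anagnostides, I.~Panageas, T.~Sandholm, and J.~Yan. The computational complexity of team zero-sum games. arXiv:2606.16139, 2026.

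\bibitem{BR79} V.~Benci and P.~H.~Rabinowitz. Critical point theorems for indefinite functionals. \emph{Invent. Math.} 52, 1979.

\bibitem{BC26} M.~Bernasconi and M.~Castiglioni. The complexity of min-max optimization with product constraints. \emph{STOC}, 2026. arXiv:2602.04665.

\bibitem{Bir01} P.~Biran. Lagrangian barriers and symplectic embeddings. \emph{Geom. Funct. Anal.} 11, 2001.

\bibitem{CDT09} X.~Chen, X.~Deng, and S.-H.~Teng. Settling the complexity of computing two-player Nash equilibria. \emph{J. ACM} 56, 2009.

\bibitem{DGP09} C.~Daskalakis, P.~W.~Goldberg, and C.~H.~Papadimitriou. The complexity of computing a Nash equilibrium. \emph{SIAM J. Comput.} 39, 2009.

\bibitem{DFHM24} A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos. Pure-Circuit: Tight inapproximability for PPAD. \emph{J. ACM} 71, 2024.

\bibitem{EH89} I.~Ekeland and H.~Hofer. Symplectic topology and Hamiltonian dynamics. \emph{Math. Z.} 200, 1989.

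\bibitem{EY10} K.~Etessami and M.~Yannakakis. On the complexity of Nash equilibria and other fixed points. \emph{SIAM J. Comput.} 39, 2010.

\bibitem{GH21} P.~W.~Goldberg and A.~Hollender. The hairy ball problem is PPAD-complete. \emph{J. Comput. Syst. Sci.} 122, 2021.

\bibitem{Gro85} M.~Gromov. Pseudo holomorphic curves in symplectic manifolds. \emph{Invent. Math.} 82, 1985.

\bibitem{HPV89} M.~D.~Hirsch, C.~H.~Papadimitriou, and S.~A.~Vavasis. Exponential lower bounds for finding Brouwer fixed points. \emph{J. Complexity} 5, 1989.

\bibitem{HZ94} H.~Hofer and E.~Zehnder. \emph{Symplectic Invariants and Hamiltonian Dynamics}. Birkh\"auser, 1994.

\bibitem{Kat73} A.~Katok. Ergodic perturbations of degenerate integrable Hamiltonian systems. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 37, 1973.

\bibitem{LV24} K.~Leipold and F.~Vallentin. Computing the EHZ capacity is NP-hard. arXiv:2402.09914, 2024.

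\bibitem{vN32} J.~von Neumann. \emph{Mathematische Grundlagen der Quantenmechanik}. Springer, 1932.

\bibitem{Pap94} C.~H.~Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. \emph{J. Comput. Syst. Sci.} 48, 1994.

\bibitem{SSVZ} K.~Sackel, A.~Song, U.~Varolgunes, and J.~J.~Zhu. On certain quantifications of Gromov's non-squeezing theorem. With an appendix by J.~Brendel. arXiv:2105.00586, 2021.

\bibitem{Vit92} C.~Viterbo. Symplectic topology as the geometry of generating functions. \emph{Math. Ann.} 292, 1992.

\end{thebibliography}

\end{document}
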